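# A short proof that the future is not always open

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant, Kunzinger, Sämann and Steinbauer proved that, for Hölder continuous Lorentzian metrics, the chronological future defined by Lipschitz curves can fail to be open and can differ from the one defined by piecewise $C^1$ curves. We prove this for every Hölder exponent below 1, using one polynomial curve and one comparison of powers. The same curve gives their other counterexamples. We also give an elementary proof of their theorem that push-up is equivalent to the absence of exterior bubbles. The proofs use no results from causality theory, smooth or otherwise.

## 1. Introduction

Here is the whole counterexample for Hölder exponent $1/2$. Write $v_+=\max(v,0)$ and give the $(u,v)$-plane the metric
$$g=-du\,\bigl(dv+\sqrt{v_+}\,du\bigr).$$
A vector is future timelike when both factors are positive on it. Along the parabola $(3s,s^2)$, $-1\le s\le 0$, the factors equal $3$ and $|s|$. So the parabola is timelike almost everywhere, and the origin lies in the chronological future of $(-3,1)$. But where $v\le0$, timelike curves have $\dot v>0$, so none enters $\{v<0\}$. Hence this future is not open.

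### Definitions

We use the definitions of [GKSS]. A *continuous spacetime* $(M,g)$ is a smooth manifold with a continuous, time-oriented Lorentzian metric.

A *timelike* (respectively *causal*) curve is an absolutely continuous curve, on a compact interval, whose tangent is future timelike (respectively future causal and nonzero) almost everywhere. For $W$ open and $p\in W$, these curves in $W$ define the sets $I^\pm(p,W)$ and $J^\pm(p,W)$, with $p\in J^\pm(p,W)$ by convention. We omit $W$ when $W=M$.

Lipschitz curves give the same sets. Indeed, the arclength $\ell$ of a causal curve $\gamma$ in an auxiliary Riemannian metric is strictly increasing and absolutely continuous, so it maps null sets to null sets. Thus $\gamma\circ\ell^{-1}$ is Lipschitz, with tangent $\dot\gamma/|\dot\gamma|$ almost everywhere.

Write $g'\prec g$ if every nonzero $g'$-causal vector is $g$-timelike. We call a timelike curve *strictly timelike* if either

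- it is piecewise $C^1$ and all its one-sided tangents are future timelike, or
- it is locally uniformly timelike, meaning that it is also timelike for some smooth Lorentzian metric $\check g\prec g$.

These curves define $\check I^\pm(p,W)$. The two classes are known to give the same sets. We do not need this, because our proofs cover both.

The *interior* and *exterior bubbles* of $p$ in $W$ are, respectively,
$$I^\pm(p,W)\setminus\check I^\pm(p,W)\qquad\text{and}\qquad J^\pm(p,W)\setminus\overline{I^\pm(p,W)}.$$
Closures and boundaries of these futures and pasts are taken in $W$.

Let $\eta_C=-C\,dt^2+\sum_i(dx^i)^2$ and $\eta=\eta_1$. A chart centred at $p$ is *cylindrical* if:

- its domain $U$ is relatively compact;
- its image is the product of a $t$-interval and an open subset of $\mathbb R^n$;
- in the chart, $g(p)=\eta$, and $\eta_{1/C}\prec g\prec\eta_C$ on $U$ for some $C>1$.

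The spacetime has the *push-up property* if the following holds. Whenever a causal curve has timelike tangent on a set of positive measure, its endpoints are joined by a Lipschitz timelike curve in each neighbourhood of its image.

### Results

**Theorem A.** *Let $0<\alpha<1$. Consider on $\mathbb R^2$ the locally $\alpha$-Hölder Lorentzian metrics*
$$
\begin{aligned}
g_1&=-du\,(dv+v_+^\alpha\,du),\\
g_2&=-du\,(dv+|v|^\alpha du),\\
g_3&=-(du-|u|^\alpha dv)\,(dv+|v|^\alpha du),
\end{aligned}
$$
*time-oriented so that both factors are positive on future timelike vectors.*

**(a)** *For $g_1$ and every $p$ with $v(p)>0$, the set $I^+(p)$ is not open, and $I^+(p)\ne\check I^+(p)$.*

**(b)** *For $g_2$, all the sets $I^\pm(p)$ are open. Yet $I^+(p)\setminus\check I^+(p)$ has nonempty interior whenever $v(p)>0$. In particular, $\check I^+(p)$ is then not dense in $I^+(p)$.*

**(c)** *For $g_3$ and every open neighbourhood $U$ of the origin $o$, both the interior and the exterior future bubble of $o$ in $U$ have nonempty interior.*

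Part (a) is the main result of [GKSS]. It answers their questions (Q1) and (Q2), which were first posed by Chruściel and Grant [CG]. Part (b) answers their (Q3) and (Q4), and part (c) their (Q5). Their principal structural result is the following.

**Theorem B** ([GKSS, Theorem 2.12]). *For a continuous spacetime the following are equivalent.*

**(i)** *$J^\pm(p,U)\subset\overline{I^\pm(p,U)}$ for every $p$ and every cylindrical chart $U$ centred at $p$.*

**(ii)** *$\partial I^\pm(p,U)=\partial J^\pm(p,U)$ for all such $p$ and $U$.*

**(iii)** *The push-up property holds.*

### Previous proofs, and what is new

The existence statements in Theorem A, and Theorem B, are due to [GKSS]. The contribution here is the proofs. The range of $\alpha$ is optimal, since $I^\pm=\check I^\pm$ is open for Lipschitz metrics [CG, Corollary 1.17 and Proposition 1.21].

**The counterexamples.** The simplest earlier proof of non-openness that I know is the original one, [GKSS, Example 3.1]. It is reused in [GH, §2.3]. The later example in [GS] concerns exterior bubbles.

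The original proof rotates the light cones through a piecewise defined angle $\arccos|x|^\alpha$ and locates a null generator by an improper integral. It then shows that a power-law curve is timelike near its endpoint, by a Taylor expansion whose leading terms cancel. Finally it joins that curve to $p$ using smooth causality theory.

I keep its mechanism: a power-law curve reaches, in finite time, a null line that cannot be crossed. This rests on non-uniqueness for $y'=|y|^\alpha$, as in [CG, Example 1.11]. The sign argument for piecewise $C^1$ curves also appears in [GH, §2.3].

The simplification is to write the metric as a product of two elementary one-forms. Being timelike then means two linear inequalities, and one explicit curve runs all the way from $p$. The null generator, the expansion and the joining argument all disappear. There are two further gains:

- In (b) we compute the chronological relation exactly. The corresponding openness claim in [GKSS, Example 3.2] is supported by a figure.
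- In (c) one formula replaces the gluing in [GKSS, Example 3.3], and both bubbles occur in every neighbourhood of a single point.

**Push-up.** The proof in [GKSS] uses the description of $\partial J^\pm$ as Lipschitz graphs [CG, Proposition 1.10], which rests on smooth approximation of the metric and the limit curve theorem. It then studies how a causal curve meets two such graphs.

For the open relation $\check I$, an analogous equivalence is due to Minguzzi [M, Theorem 2.8], and Ling gives short arguments in [L, Proposition 2.2 and Theorem 3.3(4)]. Ling's arguments use openness, which fails for $I$ by Theorem A.

Our local step shares with [L] the idea of combining one timelike tangent with two closure conditions. It needs only the stability of a single chord under perturbation of its ends. No graphs, approximating metrics or limit curves are used.

## 2. The future is not open

Each metric in Theorem A has the form $-AB$, where $A$ is the first displayed factor and $B$ the second. We have $A\wedge B=du\wedge dv$ for $g_1$ and $g_2$, and $A\wedge B=(1+|uv|^\alpha)\,du\wedge dv$ for $g_3$. So all three are Lorentzian, and a curve is timelike exactly when
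$$A(\dot\gamma)>0\quad\text{and}\quad B(\dot\gamma)>0\qquad\text{almost everywhere.}$$
We call $\{v=0\}$ *the axis*. On the axis, $B=dv$.

**Lemma 1.** *For each of the three metrics, $v(p)\ge0$ implies $\check I^+(p)\subset\{v>0\}$.*

*Proof.* Along a strictly timelike curve, $v$ is strictly increasing near each of its zeros. In the piecewise $C^1$ case, this is because its one-sided derivatives there are positive. In the other case, $dv$ is positive on the compact set of future $\check g$-causal Euclidean unit vectors at a point of the axis. The same then holds at nearby points, so $\dot v>0$ almost everywhere near the zero.

Hence $v$ is positive immediately after the start, and it cannot have a first later zero. ∎

**The curve.** Fix an odd integer $m\ge1/(1-\alpha)$, so that $m\alpha\le m-1$. For $a>0$ put $T=2ma^{1-\alpha}$ and
$$\gamma(s)=(Ts,\,-as^m),\qquad -1\le s\le1.$$
For $s\neq0$,
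$$\dot u=T>0,\qquad \dot v+|v|^\alpha\dot u=ma\bigl(2|s|^{m\alpha}-|s|^{m-1}\bigr)>0.\tag{1}$$

**Proof of Theorem A(a).** Let $a=v(p)$. Translations in $u$ are isometries, so we may assume $p=(-T,a)=\gamma(-1)$. On $[-1,0]$ the curve $\gamma$ has $v\ge0$, so it is timelike by (1). Thus $o\in I^+(p)$, whereas $o\notin\check I^+(p)$ by Lemma 1.

Suppose a timelike curve from $p$ ended in $\{v<0\}$. After its last visit to the axis, it would satisfy $\dot v=B>0$ almost everywhere, so it would end with $v>0$. This contradiction shows that $I^+(p)\subset\{v\ge0\}$. Hence $o$ is not an interior point of $I^+(p)$. ∎

The metric $g_1$ is smooth off the axis, and the curve $\gamma$ is polynomial with exactly one null tangent.

**Remark.** The same proof works in any dimension after adding a Euclidean factor, since future timelike vectors still have $dv>0$ where $v\le0$.

One can also treat all exponents at once. Replace $v_+^\alpha$ by the function $f$ equal to $v\log^2v$ for $v>0$ and to $0$ otherwise. It is locally $\alpha$-Hölder for every $\alpha<1$. The curve $(2s,e^{1/s})$, $-1\le s<0$, extends smoothly to $o$ and satisfies $\dot v+f(v)\dot u=f(v)>0$. So the conclusions of (a) hold at its starting point.

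## 3. The other counterexamples

The next lemma supplies interior points here, and is the main tool in Section 4. Write $x\ll_W x'$ for $x'\in I^+(x,W)$. This relation is transitive.

**Lemma 2 (chords).** *Let $\sigma$ be a curve in an open subset $W$ of a continuous spacetime, with a future timelike right derivative at $s$. For every $s'>s$ close enough to $s$, there are neighbourhoods $N$ of $\sigma(s)$ and $N'$ of $\sigma(s')$ such that $x\ll_Wx'$ for all $x\in N$ and $x'\in N'$.*

*Proof.* Work in a chart. By continuity of $g$, there are an open ball $D\subset W$ about $\sigma(s)$ and an open neighbourhood $\Omega$ of the vector $\dot\sigma(s)$ such that every vector in $\Omega$ is future timelike at every point of $D$. The conditions
$$x,x'\in D,\qquad \frac{x'-x}{s'-s}\in\Omega$$
are open in $(x,x')$, and they make the straight segment from $x$ to $x'$ timelike. They hold at $(\sigma(s),\sigma(s'))$ when $s'$ is close to $s$. ∎

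Apply the lemma to a short timelike segment issuing from a point of $I^+(p,W)$ or $J^+(p,W)$. It shows that the point is a limit of interior points of that set. Therefore:

$$\text{if $I^+(p,W)$ or $J^+(p,W)$ meets an open set, the intersection has nonempty interior.}\tag{2}$$

Put
$$w(r)=\frac{\operatorname{sgn}(r)\,|r|^{1-\alpha}}{1-\alpha}.$$
This is a homeomorphism of $\mathbb R$ with $C^1$ inverse, and $w'(r)=|r|^{-\alpha}$ for $r\ne0$.

**Proof of Theorem A(b).** If $v(p)>0$, we may again assume $p=\gamma(-1)$. By (1), $\gamma$ is now timelike on all of $[-1,1]$, so $I^+(p)$ meets $\{v<0\}$. By Lemma 1 and (2), $I^+(p)\setminus\check I^+(p)$ has nonempty interior.

For openness, put $y=u+w(v)$. Off the axis, $A=du$ and $B=|v|^\alpha dy$. We claim that, for all $p$ and $q$,
$$q\in I^+(p)\iff u(q)>u(p)\ \text{ and }\ y(q)>y(p).\tag{3}$$
Since $u$ and $y$ are continuous, this makes all futures and pasts open.

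Along a timelike curve, $u$ strictly increases. So does $y$ on any parameter interval whose interior avoids the axis: it is continuous there, and locally absolutely continuous in the interior with $\dot y>0$ almost everywhere. If the curve meets the axis, cut it at its first and last visits. Between these visits $y$ and $u$ change by the same amount, because $y=u$ on the axis. So $y$ has positive increment over each nondegenerate piece. This proves "$\Rightarrow$".

Conversely, suppose both inequalities hold. In the $(u,y)$-plane, choose a point off the diagonal $y=u$, inside the open rectangle with opposite corners $p$ and $q$. Join $p$ to $q$ through this point by two straight segments. Each meets the diagonal at most once. Since $v=w^{-1}(y-u)$, this path is Lipschitz in $(u,v)$. It has $A,B>0$ except at finitely many parameters, so it is timelike. ∎

**Proof of Theorem A(c).** *Interior bubble.* Take $a=1$. On $[0,1]$ the curve $\gamma$ has $\dot u>0\ge\dot v$, so $A(\dot\gamma)>0$. By (1) it is timelike. It starts at $o$ and enters $\{v<0\}$ at once, so $I^+(o,U)$ meets $\{v<0\}$. Apply Lemma 1 and (2).

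*Exterior bubble.* The identity
$$A+|u|^\alpha B=(1+|uv|^\alpha)\,du$$
shows that a timelike curve from $o$ has $u>0$ after its start. Where $u>0$ we have $A=u^\alpha\,d(w(u)-v)$, so $w(u)-v$ increases along the curve from its initial value $0$. Hence the open set $\{v>w(u)\}$ is disjoint from $\overline{I^+(o,U)}$.

On the other hand, the ray $s\mapsto(0,s)$, $s\ge0$, has $A=0$ and $B=1$. It is therefore causal, and it enters this open set at once. Apply (2) to $J^+(o,U)$. ∎

## 4. Push-up

Condition (i) concerns only the centre of a chart. So we first check that the centre can be moved without making the chart small.

**Lemma 3.** *Every point of an open set $W$ has an open neighbourhood $V$ such that each $r\in V$ is the centre of a cylindrical chart $U_r$ with $V\subset U_r\subset W$.*

*Proof.* Choose coordinates centred at the given point, with relatively compact domain in $W$ and with $g(0)=\eta$. For $r$ near $0$, Gram–Schmidt gives matrices $E_r$, continuous in $r$, with $E_0=\mathrm{Id}$ and $E_r^{\mathsf T}g(r)E_r=\eta$.

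In the coordinates $\xi=E_r^{-1}(z-r)$, the metric is $E_r^{\mathsf T}g(r+E_r\xi)E_r$. This equals $\eta$ at $\xi=0$ and tends to $\eta$ as $(r,\xi)\to0$. So there is a fixed open cube $Q$ about $0$ such that, for all small $r$, the set $U_r=r+E_rQ\subset W$ is a cylindrical chart with $C=2$.

Finally, $E_r^{-1}(z-r)\in Q$ for all $r,z$ in a sufficiently small neighbourhood $V$ of $0$. ∎

**Proof of Theorem B.**

**(i) ⇒ (iii).** Let $c:[a,b]\to M$ be a causal curve with timelike tangent on a set of positive measure. Let $W$ be an open neighbourhood of its image, and write $\ll$ for $\ll_W$. We must show that $c(a)\ll c(b)$.

*Local step.* Let $V$ be as in Lemma 3. Let $\sigma$ be a causal curve in $V$ from $p$ to $q$, with a future timelike tangent at an interior parameter $s$. We claim that $p\ll q$.

Take $s'$, $N$ and $N'$ from Lemma 2. Since $\sigma$ lies in both $U_p$ and $U_q$, condition (i) gives
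$$\sigma(s)\in\overline{I^+(p,U_p)},\qquad \sigma(s')\in\overline{I^-(q,U_q)}.$$
So there are $x\in N$ and $x'\in N'$ with $p\ll x\ll x'\ll q$, as claimed.

*Propagation.* Choose $a=s_0<\dots<s_k=b$ so that each arc $c([s_{j-1},s_j])$ lies in a set $V_j$ given by Lemma 3. Some arc has a future timelike tangent at an interior parameter. Thus $c(s_{i-1})\ll c(s_i)$ for some $i$.

Suppose that $z\ll c(s_{j-1})$. Take a short final piece of a timelike curve from $z$ to $c(s_{j-1})$, and follow it by the $j$-th arc. This is a causal curve in $V_j$ to which the local step applies. Hence $z\ll c(s_j)$. In the same way, using an initial piece, $c(s_j)\ll z$ implies $c(s_{j-1})\ll z$.

Induction forwards gives $c(s_{i-1})\ll c(b)$, and induction backwards then gives $c(a)\ll c(b)$.

**Setup for the other two implications.** By time reversal it suffices to treat futures. Fix a cylindrical chart $U$ centred at $p$, and put $I=I^+(p,U)$ and $J=J^+(p,U)$, so that $I\subset J$. Let $e=\pm\partial_t$, with the sign that is future directed on the component of $U$ containing $p$.

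Let $z\in J$, $\varepsilon>0$ and $z+\varepsilon e\in U$. The segment from $z$ to $z+\varepsilon e$ lies in $U$ and is timelike. The same holds for segments from $z$ to all points near $z+\varepsilon e$, since $\eta_{1/C}\prec g$. Hence
$$z+\varepsilon e\in\operatorname{int}J.\tag{4}$$

**(iii) ⇒ (ii).** In the situation of (4), apply push-up to a causal curve from $p$ to $z$ (omitted if $z=p$) followed by the segment. This gives $z+\varepsilon e\in I$. Letting $\varepsilon\to0$ shows that $J\subset\overline I$.

If $z\in\operatorname{int}J$, then $z-\varepsilon e\in J$ for small $\varepsilon$, so the same argument gives $z\in I$. Thus $I$ and $J$ have the same closure and the same interior, and hence the same boundary.

**(ii) ⇒ (i).** Let $z\in J$. Let $K\subset J$ be the image of a causal curve in $U$ from $p$ to $z$, or $K=\{p\}$ if $z=p$. For small $\varepsilon>0$, the connected set $K+\varepsilon e$ lies in $U$. By (4), it misses $\partial J=\partial I$. It contains the point $p+\varepsilon e\in I$, so it lies entirely in $I$. Letting $\varepsilon\to0$ gives $z\in\overline I$. ∎
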